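\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:fixed}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[A hyperbolic group which is not virtually systolic]{A torsion-free two-dimensional hyperbolic group which is not virtually systolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite torsion-free hyperbolic groups of geometric dimension two all of whose actions on systolic, and even on weakly systolic, complexes have bounded orbits. Combined with the recent discovery of hyperbolic groups that are not residually finite, this gives a torsion-free two-dimensional hyperbolic group none of whose finite index subgroups is weakly systolic.
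\end{abstract}

\maketitle

\section{Introduction}

Systolic complexes were proposed as a simplicial model of nonpositive curvature by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06} and by Haglund \cite{Hag}. Osajda \cite{Osa} enlarged the class to that of weakly systolic complexes, which also accommodates all hyperbolic right-angled Coxeter groups. A group acting geometrically on such a complex is called \emph{systolic}, respectively \emph{weakly systolic}.

It is a basic problem to decide which hyperbolic groups arise in this way. Fundamental groups of closed hyperbolic manifolds of dimension at least three are not virtually systolic \cite{JS07}. The obstruction concerns fillings of $2$-spheres and is specific to higher dimensions. In dimension two, Elsner and Przytycki \cite{EP} found a nonpositively curved square complex whose fundamental group is not virtually systolic, but that group is not hyperbolic. Completing work of Przytycki and Schwer \cite{PS}, Karrer, Schwer and Struyve \cite{KSS} proved that the hyperbolic triangle groups $(2,4,5)$ and $(2,5,5)$ fix a point in every systolic complex on which they act. They report that Wilks independently found $(2,4,5)$ to be nonsystolic.

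The argument of \cite{KSS} starts from fixed points of finite subgroups, and the torsion-free finite index subgroups of the two triangle groups are systolic surface groups. This leaves open whether torsion is the only obstruction for two-dimensional hyperbolic groups, and whether passing to finite index always removes it.

\subsection{Main results and key ideas}

We show that both questions have a negative answer.

\begin{thm}\label{thm:main}
There is a torsion-free hyperbolic group with a finite two-dimensional classifying space such that no subgroup of finite index is systolic, or even weakly systolic.
\end{thm}

We know of no earlier torsion-free hyperbolic group, of any dimension, that has been shown not to be weakly systolic.

Let $\HH$ be the class of hyperbolic groups which are fundamental groups of finite aspherical $2$-complexes. These groups are torsion-free, so a subgroup of one of them is nonelementary exactly when it is nonabelian. Theorem~\ref{thm:main} comes from the following fixed point theorem.

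\begin{thm}\label{thm:fixed}
Every nonelementary group in $\HH$ has a nonelementary quotient $G\in\HH$ such that every simplicial action of $G$ on a weakly systolic complex $X$ has bounded orbits. If $X$ is locally finite, then it contains a $G$-invariant simplex.
\end{thm}

The first assertion needs no assumption on the dimension of $X$, its valences or the stabilizers. Theorem~\ref{thm:fixed} alone yields torsion-free two-dimensional hyperbolic groups that embed in no weakly systolic group. To control finite index subgroups we apply it to a group without nontrivial finite quotients. Only this step uses the recent construction of hyperbolic groups that are not residually finite \cite{OAI1}, in the form given by Sandhu and Thom \cite{ST}.

Three comparisons may be helpful. Weakly systolic graphs are the weakly modular graphs without induced $4$-cycles \cite{CO}. The condition on $4$-cycles cannot be dropped from the theorem, since every hyperbolic group acts geometrically on a Helly graph \cite{CCGHO}, and Helly graphs are weakly modular. Next, Fournier-Facio and Sun \cite{FS} constructed torsion-free groups with a fixed point in every finite-dimensional contractible complex; an infinite hyperbolic group never has this property. Finally, a hyperbolic group without a geometric CAT(0) action is constructed in \cite{OAI2}. That result does not decide our questions, as systolic complexes need not be CAT(0), and we do not use it.

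\subsection{Strategy of proof}

Call a subset $S$ of a group \emph{symmetric} if it is finite, contains $1$ and is closed under inversion. We write $S^n$ for the set of products of $n$ elements of $S$. The \emph{displacement} of $S$ in an action on $X$ is the minimum of $\diam(Sx)$ over all vertices $x$. Lacking finite subgroups, we force small displacement by relations, in four steps.

\emph{Down to a universal constant.} If all words of a certain length $N$ in any three elements of $S$ lie in $S^{49}$, then $S$ has displacement at most $N$ (Proposition~\ref{prop:universal}). The reason is that weakly systolic complexes are two-dimensional at large scales. Since only triples are involved, small cancellation relations can impose this condition.

\emph{Down to $3$.} If a high power of $S$ has displacement at most $N$, then iterated circumcenters show that $S$ has displacement at most $3$ (Proposition~\ref{prop:shrink}).

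\emph{Down to $1$.} Here we use the main construction, Proposition~\ref{prop:crossing}. It provides a group with a free subgroup $P$ and a finite set $C$ having the following property. If $C$ moves some point by at most $n$ and $P$ has unbounded orbits, then there is a quadrilateral whose sides are at most $n$ and whose diagonals both exceed $n$. The sides even stay short when one diagonal is translated by finitely many prescribed elements of a copy of a given group $H$. For $n=3$ this forces a prescribed subset of that copy of $H$ to have displacement at most $1$ (Proposition~\ref{prop:three}).

\emph{The contradiction.} We take for $H$ another group from the same construction. For $n=1$ its quadrilateral is an induced $4$-cycle, which cannot exist. So one of finitely many free subgroups has bounded orbits, and we pass to a quotient onto which all of them surject.

\subsection*{Organization of the paper}

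Section~\ref{sec:prelim} recalls weak systolicity and diagrams over relative presentations. Section~\ref{sec:balls} studies intersections of balls and contains the geometry for the second and third steps. The universal bound is proved in Section~\ref{sec:universal}. The groups are built in Section~\ref{sec:groups}, and Section~\ref{sec:proof} deduces both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak systolicity}

Complexes in this subsection are connected and flag, and $d$ is the edge-path metric on their vertices. We write $u\sim v$ for adjacency, $B_r(a)$ for balls and $I(u,v)$ for the set of vertices on geodesics from $u$ to $v$. A set $C$ of vertices is \emph{convex} if it contains $I(u,v)$ for all $u,v\in C$. The set of vertices at distance at most $1$ from $C$ is denoted by $C^+$. A \emph{clique} is a set of pairwise adjacent vertices.

\begin{definition}[Weakly systolic complexes]
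A complex $X$ is \emph{weakly systolic} if it has the \emph{descent property}: whenever all vertices of a simplex $\sigma$ have distance $n\geq1$ from a vertex $z$, the common neighbors of $\sigma$ at distance $n-1$ from $z$ form a nonempty clique.
\end{definition}

Systolic complexes are weakly systolic. A weakly systolic complex has convex balls, has no induced $4$-cycles, and its $1$-skeleton is weakly modular \cite[Section~2.2 and Theorem~3.1]{CO}. From now on $X$ is weakly systolic and all actions on $X$ are simplicial.

Three vertices form a \emph{metric triangle} if any two of the three intervals between them meet only in their common endpoint. Any vertices $v_1,v_2,v_3$ have a \emph{quasi-median}: a metric triangle $v_1',v_2',v_3'$ such that $v_i,v_i',v_j',v_j$ lie in this order on a geodesic for all $i\neq j$. For a metric triangle $u,v,w$ in a weakly modular graph, all vertices of $I(v,w)$ have the same distance from $u$ \cite{Che,CCHO}. In particular the three sides have a common length, the \emph{size} of the triangle.

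\begin{lemma}[Basic moves]\label{lem:basic}
Let $C\subseteq X$ be convex and let $z\neq p$ be vertices.
\begin{enumerate}
\item The neighbors of $z$ in $I(z,p)$ form a clique.
\item If $z\notin C$, the neighbors of $z$ in $C$ form a clique.
\item If $z\in C^+$ and $p\in C$, then $z$ has a neighbor in $C\cap I(z,p)$.
\item Let $\sigma,\tau$ be disjoint nonempty finite cliques. If every vertex of $\sigma$ has a neighbor in $\tau$, then some vertex of $\tau$ is adjacent to all of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is a case of the descent property and (2) follows from convexity.

For (3) we may assume that $z\notin C$. Let $c\in C$ be a neighbor of $z$ and put $n=d(z,p)$. Convexity excludes $d(c,p)=n+1$, and if $d(c,p)=n-1$ we are done. If $d(c,p)=n$, descent gives a common neighbor of $z$ and $c$ at distance $n-1$ from $p$. It lies in $I(c,p)\subseteq C$.

For (4) take $v\in\tau$ with the most neighbors in $\sigma$. Suppose $v\nsim a\in\sigma$ and choose $v'\in\tau$ adjacent to $a$. For every neighbor $b\in\sigma$ of $v$, the cycle $(v,v',a,b)$ must have the diagonal $v'b$. This contradicts the choice of $v$.
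\end{proof}

\subsection{Relative presentations}

Let $A$ be a group, $\mathbf x$ a finite set of letters and $\mathbf r$ a finite set of cyclically reduced elements of $A*F(\mathbf x)$. We assume that each relator contains some letter of $\mathbf x$ exactly once, and that no relator is conjugate to another relator or its inverse. The quotient of $A*F(\mathbf x)$ by $\mathbf r$ is denoted by $\langle A,\mathbf x\mid\mathbf r\rangle$.

We use Howie's diagrams \cite{How}, which are dual to the pictures of \cite{BP}. A \emph{diagram} is a cell decomposition of the $2$-sphere with at least one edge, in which one vertex or one face is distinguished. The edges are oriented and labeled by $\mathbf x$, and the corners are labeled by $A$. Apart from the distinguished cell, each face reads a relator or its inverse, and the corner labels around each vertex have product $1$. The undistinguished faces are \emph{ordinary}. A vertex is \emph{inner} if it is neither distinguished nor on a distinguished face. The diagram is \emph{reduced} if no two ordinary faces are mirror images across a common edge. The next lemma is a form of the usual weight test.

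\begin{lemma}[Curvature test]\label{lem:test}
Let $A\in\HH$ and $\varepsilon>0$. Suppose that the corners of the ordinary faces of every reduced diagram can be given angles $\theta\in[0,\pi]$ such that the angle sum at each inner vertex is at least $2\pi$ and $\sum(\pi-\theta)\geq 2\pi+\varepsilon$ in each ordinary face. Then $G=\langle A,\mathbf x\mid\mathbf r\rangle$ lies in $\HH$ and $A$ embeds in $G$.
\end{lemma}
\begin{proof}
Give angle $\pi$ to the corners of a distinguished face. The curvatures $2\pi-\sum\theta$ of the vertices and $2\pi-\sum(\pi-\theta)$ of the faces add up to $4\pi$, and each of them is at most $2\pi$. Hence no reduced diagram has a distinguished vertex. This means that the presentation is aspherical in the sense of Bogley and Pride. As no relator is a proper power or conjugate to its own inverse, their results show that $A$ embeds in $G$, and that attaching to a $K(A,1)$ one edge per letter and one $2$-cell per relator gives a $K(G,1)$; see \cite[Sections~1 and~4]{BP} and \cite[Section~3.1]{BEW}.

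Let $w$ be a cyclically reduced word with $n\geq1$ letters from $\mathbf x^{\pm1}$ which is trivial in $G$, and take a picture for $w$ with the fewest relators. It is reduced. Since $A$ embeds, components that do not reach the boundary can be erased. The dual is then a reduced diagram whose distinguished face reads $w$. It has at most $n$ vertices which are not inner, so the curvature count allows at most $2\pi n/\varepsilon$ ordinary faces. Thus the relative Dehn function is linear, that is, $G$ is hyperbolic relative to $A$. As $A$ is hyperbolic, so is $G$ \cite{Osi06}.
\end{proof}

\section{Intersections of balls}\label{sec:balls}

The main result of this section is the pinning property, Proposition~\ref{prop:pin}. We apply it first to circumcenters and then to quadrilaterals with sides of length at most $3$.

\subsection{Slices}

For $0\leq t\leq d(x,y)$ the \emph{slice}
\[
\Sigma_t(x,y)=B_t(x)\cap B_{d(x,y)-t}(y)
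\]
is a nonempty convex set. For systolic complexes these are the layers studied in \cite{OP}. When three indices $i,j,k$ occur together, we assume $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}[Triangles in a slice]\label{lem:twosided}
Let $p_1,p_2,p_3\in\Sigma_t(x,y)$ be pairwise adjacent. For each $i$ let $u_i\in\Sigma_{t-1}(x,y)$ and $v_i\in\Sigma_{t+1}(x,y)$ be common neighbors of $p_j$ and $p_k$. Then $u_i\sim p_i\sim v_i$ for some $i$.
\end{lemma}
\begin{proof}
Suppose that $u_i\nsim p_i$ and $u_j\nsim p_j$. Then $u_i,u_j$ are distinct neighbors of $p_k$ in $I(p_k,x)$, so they are adjacent, and $(u_i,u_j,p_i,p_j)$ is an induced $4$-cycle. Thus $u_i\sim p_i$ for at least two indices. Likewise $v_i\sim p_i$ for at least two indices.
\end{proof}

\begin{prop}[Properties of slices]\label{prop:slices}
Let $\Sigma=\Sigma_t(x,y)$.
\begin{enumerate}
\item We have $\diam\Sigma\leq t$.
\item The graph spanned by $\Sigma$ is $\delta$-hyperbolic for a universal constant $\delta$.
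\item Every finite $F\subseteq\Sigma$ of diameter at most $2$ lies in a ball of radius $1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u,v\in\Sigma$ and let $x',u',v'$ be a quasi-median of $x,u,v$. Since $u'\in I(u,x)$ and $u'\in I(u,v)\subseteq\Sigma$, we have $u'=u$, and similarly $v'=v$. Thus
\begin{equation}\label{eq:width}
u,v\text{ form a metric triangle with some } x'\in I(x,u).
\end{equation}
This gives $d(u,v)=d(x',u)\leq t$, which is (1).

A \emph{sun} consists of pairwise adjacent vertices $p_1,p_2,p_3$ and vertices $a_1,a_2,a_3$ such that $a_i$ is adjacent to $p_j,p_k$ and has distance $2$ from $p_i$. Suppose $\Sigma$ contains a sun. Then $0<t<d(x,y)$, and descent gives common neighbors $u_i\in\Sigma_{t-1}(x,y)$ and $v_i\in\Sigma_{t+1}(x,y)$ of $a_i,p_j,p_k$. By Lemma~\ref{lem:twosided} some $(u_i,a_i,v_i,p_i)$ is an induced $4$-cycle. So $\Sigma$ contains no sun.

It follows that metric triangles in $\Sigma$ have size at most $1$. Indeed, let $u,v,w$ be one of size $n\geq2$. Take consecutive vertices $v_0,v_1,v_2$ on a geodesic from $v$ to $w$. Descending towards $u$ we find common neighbors $p$ of $v_0,v_1$ and $q$ of $v_1,v_2$ at distance $n-1$ from $u$. They do not lie in $I(v,w)$, so $p\nsim v_2$ and $q\nsim v_0$. Hence $p\neq q$, and $p\sim q$ by Lemma~\ref{lem:basic}(1). Let $r$ be a common neighbor of $p,q$ at distance $n-2$ from $u$. Then $v_1,p,q$ together with $r,v_2,v_0$ form a sun, which lies in $\Sigma$ by convexity.

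Applying \eqref{eq:width} to intervals inside $\Sigma$, we see that two geodesics in $\Sigma$ with the same endpoints stay at distance at most $1$. Every geodesic triangle in $\Sigma$ is therefore $1$-close to a triangle running through a quasi-median of size at most $1$. This proves (2).

For (3) suppose that $\{a_1,\dots,a_h\}\subseteq F$ is minimal such that the convex sets $C_l=B_1(a_l)\cap\Sigma$ have no common vertex. They intersect pairwise, so $h\geq3$. For $i=1,2,3$ choose $q_i\in\bigcap_{l\neq i}C_l$, and let $p_1,p_2,p_3$ be a quasi-median of these vertices. Then $p_i\in I(q_i,q_j)\cap I(q_i,q_k)\subseteq\bigcap_{l\neq i}C_l$. So $p_i\notin C_i$, and the $p_i$ are distinct, hence pairwise adjacent. Together with $a_1,a_2,a_3$ they form a sun, a contradiction.
\end{proof}

\begin{lemma}[Two distant balls]\label{lem:twoballs}
If $\rho\geq1$ and $d(a,b)\geq2\rho-1$, then $B_\rho(a)\cap B_\rho(b)$ has diameter at most $\rho+1$.
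\end{lemma}
\begin{proof}
If $d(a,b)\geq2\rho$, the intersection is empty or equals $\Sigma_\rho(a,b)$. Otherwise let $z$ lie in the intersection and let $p\neq z$ lie in $\Sigma=B_{\rho-1}(a)\cap B_\rho(b)=\Sigma_{\rho-1}(a,b)$. By Lemma~\ref{lem:basic}(3), $z$ has a neighbor in $B_{\rho-1}(a)\cap I(z,p)\subseteq\Sigma$. So the intersection lies in $\Sigma^+$. In both cases Proposition~\ref{prop:slices}(1) applies.
\end{proof}

\subsection{The pinning property}

\begin{lemma}[Simultaneous descent]\label{lem:push}
Let $C_1,\dots,C_h$ be convex, and let $\tau$ be a simplex that meets every $C_i$ and whose vertices all have distance $3$ from $z$. Suppose each $C_i$ contains a neighbor $b_i$ of $z$ at distance $2$ from all vertices of $\tau$. Then $\bigcap C_i$ contains a common neighbor of $\tau$ at distance $2$ from $z$.
\end{lemma}
\begin{proof}
Descent gives a vertex $q_i$ adjacent to $b_i$ and to all of $\tau$. By Lemma~\ref{lem:basic}(1) both $\{b_i\}$ and $\{q_i\}$ are cliques. By Lemma~\ref{lem:basic}(4) some $q_l$ is adjacent to all $b_i$. For each $i$ it lies on a geodesic from $b_i$ to a vertex of $\tau\cap C_i$, so it belongs to $C_i$.
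\end{proof}

If $\tau$ is a single vertex and $z\in\bigcap C_i^+$, the vertices $b_i$ exist by Lemma~\ref{lem:basic}(3).

\begin{lemma}[Distance to an intersection]\label{lem:sharp}
If finitely many balls $C_i$ have a common vertex, then
\[
d\big(z,\textstyle\bigcap C_i\big)\leq 2\max_i d(z,C_i)\quad\text{for every vertex } z.
\]
\end{lemma}
\begin{proof}
Let $e$ be the maximum and suppose first that $e=1$. Let $p\in\bigcap C_i$ be closest to $z$. If $d(z,p)\geq3$, choose $z'\in I(z,p)$ at distance $3$ from $p$. The balls $C_i^+$ are convex, so they contain $z'$. Lemma~\ref{lem:push}, applied to $z'$ and $\{p\}$, gives a vertex of $\bigcap C_i$ closer to $z$ than $p$, which is absurd. For $e>1$ apply this to the balls with radii increased by $e-1$ and use induction.
\end{proof}

\begin{prop}[Pinning property]\label{prop:pin}
Let $C_1,\dots,C_h$ be pairwise intersecting balls without a common vertex. Then $Z=\bigcap C_i^+$ has diameter at most $3$.
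\end{prop}
\begin{proof}
Discarding balls or increasing radii can only enlarge $Z$. So we may assume that all the sets $D_i=\bigcap_{l\neq i}C_l$ are nonempty, and then that $d(C_1,D_1)=1$. Note that $h\geq3$, that the $D_i$ are pairwise disjoint, and that $D_i\cap C_i=\emptyset$. A \emph{core} is a triple of pairwise adjacent vertices $p_i\in D_i$, where $i=1,2,3$. Cores lie in $Z$.

To find a core take $p_1\in D_1\cap C_1^+$. For $j=2,3$, Lemma~\ref{lem:basic}(3) gives a neighbor $p_j\in C_1$ of $p_1$ on a geodesic from $p_1$ to a vertex of $D_j$. By convexity $p_j\in D_j$, and $p_2\sim p_3$ by Lemma~\ref{lem:basic}(2).

\emph{Claim: We have $d(z,p_i)\leq2$ for every $z\in Z$, every core and every $i$.}

Choose a counterexample minimizing $\sum_i d(z,p_i)$. Let $p_i$ be any vertex of the core closest to $z$, and let $z'$ be any neighbor of $z$ in $I(z,p_i)$. Then $z'\in Z$, $d(z',p_i)<d(z,p_i)$, and $d(z',p_j)\leq d(z,p_i)\leq d(z,p_j)$ for $j\neq i$. By minimality $z'$ is within distance $2$ of the whole core. Hence all $d(z,p_j)$ equal $2$ or $3$, and at least one equals $3$. Up to relabeling there are three cases.

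\emph{Case 1: The distances are $3,3,3$.} By Lemma~\ref{lem:basic}(3) each $C_l$ contains a neighbor of $z$ on a geodesic to a vertex of the core. As we just saw, this neighbor has distance $2$ from all three vertices. Lemma~\ref{lem:push} shows that $\bigcap C_l\neq\emptyset$, a contradiction.

\emph{Case 2: The distances are $2,3,3$.} Lemma~\ref{lem:push}, applied to $\{p_2\}$ and the balls $C_l$ with $l\neq2$, gives a neighbor $e\in D_2$ of $p_2$ with $d(z,e)=2$. We have $e\sim p_1$ by Lemma~\ref{lem:basic}(1). Now $e$ and $p_3$ are neighbors of $p_1$ in $C_1$, so $e\sim p_3$. The core $p_1,e,p_3$ is a smaller counterexample.

\emph{Case 3: The distances are $2,2,3$.} By Lemma~\ref{lem:basic}(3) there are $c_1\in C_1$ adjacent to $z,p_2$ and $c_2\in C_2$ adjacent to $z,p_1$. Both lie in $I(z,p_3)$. For $i=1,2$ we have $c_i\nsim p_i$, as otherwise $p_i\in I(c_i,p_3)\subseteq C_i$. So $c_1\neq c_2$, hence $c_1\sim c_2$, and $(c_1,c_2,p_1,p_2)$ is an induced $4$-cycle. This proves the claim.

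Now suppose that $z,z'\in Z$ have distance at least $4$, and fix a core. By the claim $d(z,z')=4$ and the core lies in $\Sigma_2(z,z')$. For each $i\leq3$ there is $u_i\in C_i$ adjacent to $z,p_j,p_k$. This follows from descent and convexity if $z\in C_i$, and from items (2), (3) and (4) of Lemma~\ref{lem:basic} if $z\notin C_i$. In the same way there is $v_i\in C_i$ adjacent to $z',p_j,p_k$. Lemma~\ref{lem:twosided} gives an index with $p_i\in I(u_i,v_i)\subseteq C_i$, a contradiction.
\end{proof}

\subsection{Reducing the displacement}

For a nonempty finite set $F$ of vertices let $\rad F$ be the least radius of a ball containing $F$, and let $Z(F)$ be the set of centers of such balls of least radius.

\begin{lemma}[Size of the center]\label{lem:center}
We have $\diam Z(F)\leq\max\{3,(\diam F+3)/2\}$.
\end{lemma}
\begin{proof}
We may assume $\rho=\rad F\geq1$. The balls $B_{\rho-1}(a)$ with $a\in F$ have no common vertex. If they intersect pairwise, use Proposition~\ref{prop:pin}. Otherwise two vertices of $F$ have distance at least $2\rho-1$, and Lemma~\ref{lem:twoballs} gives $\diam Z(F)\leq\rho+1\leq(\diam F+3)/2$.
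\end{proof}

\begin{prop}[Iterated centers]\label{prop:shrink}
Let $S$ be a symmetric subset of a group acting on $X$, and let $x$ be a vertex.
\begin{enumerate}
\item If $\diam(S^{(E+1)!}x)\leq E$ for an integer $E\geq0$, then $S$ has displacement at most $3$.
\item If $\diam(S^{16^m}x)\leq E$, then some vertex $y$ satisfies
\[
\diam(Sy)\leq(3/4)^mE+12\quad\text{and}\quad d(x,y)\leq4E+12m.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\diam(S^{qL}x)\leq E$ for positive integers $q,L$, and put $F_j=S^{jL}x$. There is $j<q$ with $e=\rad F_{j+1}-\rad F_j\leq\lfloor E/q\rfloor$. Choose $y\in Z(F_{j+1})$, so that $d(x,y)\leq E$. For $g\in S^L$ and $a\in F_j$ we have $d(gy,a)=d(y,g^{-1}a)\leq\rad F_j+e$. By Lemma~\ref{lem:sharp}, $gy$ is within distance $2e$ of $Z(F_j)$. Lemma~\ref{lem:center} now gives
\[
\diam(S^Ly)\leq\max\{3,(E+3)/2\}+4\lfloor E/q\rfloor .
\]
For an integer $E\geq4$ and $q=E+1$ the right side is less than $E$, and (1) follows by induction on $E$. For $q=16$ it is at most $3E/4+3$. Repeating this with $L=16^{m-1},\dots,16,1$ gives the bound $(3/4)^iE+12$ after $i$ steps. The sum of these bounds for $0\le i<m$ is at most $4E+12m$, which proves (2).
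\end{proof}

Bounded orbits alone do not give displacement $1$.

\begin{example}
The intersection graph of the finite geodesic segments in the Cayley tree of a free group of rank two is chordal, hence systolic, and it has diameter $2$. A segment which meets its translate by $s\neq1$ meets the axis of $s$. So a symmetric set has displacement $2$ as soon as no segment meets the axes of all its nontrivial elements.
\end{example}

The following configuration supplies what is missing.

\begin{definition}[Crossings]
Let $W$ be a set of isometries of a metric space. An \emph{$(n,W)$-crossing} consists of four points with $d(x_1,x_2)>n$, $d(x_3,x_4)>n$ and
\[
d(x_i,wx_j)\leq n\quad\text{for all } i\in\{1,2\},\ j\in\{3,4\},\ w\in W.
\]
\end{definition}

A $(1,\{1\})$-crossing of vertices is an induced $4$-cycle, so $X$ has none.

\begin{prop}[From crossings to cliques]\label{prop:three}
Let $S$ be a symmetric subset of a group acting on $X$. If $X$ has a $(3,S^4)$-crossing of vertices, then $S$ has displacement at most $1$.
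\end{prop}
\begin{proof}
Put $F=S^2\{x_1,x_2\}$ and $F'=S^2\{x_3,x_4\}$. Every vertex of $F$ is within distance $3$ of every vertex of $F'$. If $\diam F\geq5$, then $\diam F'\leq4$ by Lemma~\ref{lem:twoballs}. By symmetry we may thus assume $\diam F\leq4$. In particular $d(x_1,x_2)=4$.

The balls $B_2(a)$ with $a\in F$ intersect pairwise, and all the balls $B_3(a)$ contain the vertices $x_3,x_4$, which have distance at least $4$. By Proposition~\ref{prop:pin} the balls $B_2(a)$ have a common vertex $m$. This means that $S^2m\subseteq\Sigma_2(x_1,x_2)$. By items (1) and (3) of Proposition~\ref{prop:slices}, $S^2m\subseteq B_1(v)$ for some vertex $v$. So each vertex of $Sm$ is equal or adjacent to each vertex of $Sv$. If neither set were a clique, they would contain an induced $4$-cycle.
\end{proof}

\section{A universal bound on the displacement}\label{sec:universal}

\begin{definition}[Absorbing sets]
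A symmetric set $S$ is \emph{$N$-absorbing} if
\[
\{1,s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}\}^N\subseteq S^{49}\quad\text{for all } s_1,s_2,s_3\in S.
\]
\end{definition}

The number $49$ is chosen for the sake of Proposition~\ref{prop:absorb}. In this section any fixed number would do.

\begin{prop}[Universal bound]\label{prop:universal}
There is an integer $N$ such that every $N$-absorbing set has displacement at most $N$ in every action on a weakly systolic complex.
\end{prop}

We use a Helly-type argument for fixed points, in the spirit of Farb \cite{Farb}, in an ultralimit. In systolic complexes the required thinness of tetrahedra follows from asphericity; compare the appendix of \cite{Osa2}. In weakly systolic complexes we derive it from the hyperbolicity of slices. The use of metric differentiation to find normed spaces follows Kleiner \cite{Kle}.

\subsection{Fixed points in ultralimits}

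Fix a nonprincipal ultrafilter $\omega$, weakly systolic complexes $X_n$ with base vertices $x_n$, and numbers $D_n\to\infty$. Let $(Y,x)$ be the ultralimit of their vertex sets with the metrics $d/D_n$. A \emph{limit isometry} of $Y$ is one induced by automorphisms $g_n$ of $X_n$ for which $d(x_n,g_nx_n)/D_n$ is bounded. Balls in $Y$ are closed.

\begin{lemma}[A bicombing]\label{lem:comb}
There is a map $\gamma\colon Y\times Y\times[0,1]\to Y$ which is Lipschitz on bounded sets, commutes with limit isometries, and satisfies
\begin{gather*}
d(a,\gamma(a,b,\lambda))=\lambda d(a,b),\qquad d(b,\gamma(a,b,\lambda))=(1-\lambda)d(a,b),\\
d(x,\gamma(a,b,\lambda))\leq\max\{d(x,a),d(x,b)\}.
\end{gather*}
\end{lemma}
\begin{proof}
For vertices $a,b\in X_n$ put $t=\lfloor\lambda d(a,b)\rfloor$ and $\Sigma=\Sigma_t(a,b)$. Let $r$ be the least radius of a ball centered in $\Sigma$ and containing $\Sigma$, and let $M_\lambda(a,b)\subseteq\Sigma$ be the set of centers of such balls. Use primes for a second triple $a',b',\lambda'$, and put
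\[
e=d(a,a')+d(b,b')+|\lambda-\lambda'|\,d(a,b)+1.
\]
Then $|t-t'|\leq e$, so each vertex of $\Sigma$ is within $3e$ of the two balls defining $\Sigma'$, and vice versa. By Lemma~\ref{lem:sharp} the slices have Hausdorff distance at most $6e$. In particular $r'\leq r+12e$.

Let $v\in M_\lambda(a,b)$ and $v'\in M_{\lambda'}(a',b')$, and choose $z\in\Sigma$ within $6e$ of $v'$. All of $\Sigma$ is within $r+24e$ of both $v$ and $z$. By Proposition~\ref{prop:slices}(2), all of $\Sigma$ is then within $r+24e-d(v,z)/2+O(1)$ of a middle vertex of a geodesic from $v$ to $z$. Minimality of $r$ yields $d(v,v')\leq Ke$ for a universal constant $K$.

Define $\gamma(a,b,\lambda)$ as the limit of vertices of $M_\lambda(a_n,b_n)$, where $(a_n)$ and $(b_n)$ represent $a$ and $b$. The estimate shows that $\gamma$ is independent of all choices, hence equivariant, and that it is Lipschitz on bounded sets. The distance formulas are clear, and the inequality follows from convexity of balls in $X_n$.
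\end{proof}

\begin{lemma}[Thin tetrahedra]\label{lem:tetra}
Let $\Delta$ be a $3$-simplex with faces $\Delta_1,\dots,\Delta_4$. If $\varphi\colon\Delta\to Y$ is continuous, and locally Lipschitz on the interior, then $\bigcap_i\varphi(\Delta_i)\neq\emptyset$.
\end{lemma}
\begin{proof}
Suppose not. Dividing the four functions $d(\cdot,\varphi(\Delta_i))$ by their sum gives the barycentric coordinates of a Lipschitz map $\psi$ from the compact set $\varphi(\Delta)$ to $\Delta$. The composition $\psi\varphi$ maps each face into itself, so it is surjective. By the area formula its derivative is invertible on a set of positive measure.

Kirchheim's theorem \cite{Kir} says that for almost every interior point $p$ there is a seminorm on $\mathbb R^3$ with
\[
d(\varphi(p+u),\varphi(p+v))=\|u-v\|+o(|u|+|v|).
\]
Choose such a point at which $\psi\varphi$ has invertible derivative. As $\psi$ is Lipschitz, $\|\cdot\|$ is a norm. Consequently, for every finite $Q\subset\mathbb R^3$ and $\varepsilon>0$ there are $n$, $\mu\geq1/\varepsilon$ and a map $q\mapsto\hat q$ from $Q$ to the vertices of $X_n$ with
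\[
\big|\,d(\hat q,\hat q')-\mu\|q-q'\|\,\big|\leq\varepsilon\mu .
\]

Let $e$ be a unit vector at which the norm is differentiable, and let the plane $V$ be the kernel of the derivative. Take any $v_1,\dots,v_4\in V$ and choose $T$ so large that $\|v_i\pm Te\|\leq T+\varepsilon$ for all $i$. Apply the above to $Q=\{\pm Te,v_1,\dots,v_4\}$, and let $a,b$ be the images of $\pm Te$. Each $\hat v_i$ is within $4\varepsilon\mu$ of both balls defining the slice $\Sigma_{\lfloor d(a,b)/2\rfloor}(a,b)$. By Lemma~\ref{lem:sharp} it is within $8\varepsilon\mu$ of that slice. By Proposition~\ref{prop:slices}(2), the vectors $v_i$ satisfy Gromov's four-point inequality up to an error $O(\varepsilon)$. Letting $\varepsilon\to0$ shows that the normed plane $V$ is $0$-hyperbolic, which is absurd.
\end{proof}

\begin{lemma}[From triples to finite sets]\label{lem:helly}
Let $T$ be a finite set of limit isometries. If any three of them have a common fixed point in $B_r(x)$, then all of them do.
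\end{lemma}
\begin{proof}
We use induction on $|T|\geq4$. Choose distinct $s_1,\dots,s_4\in T$ and points $y_i\in B_r(x)$ fixed by $T\setminus\{s_i\}$. Let $e_1,\dots,e_4$ be the vertices of $\Delta$, with $\Delta_i$ opposite $e_i$. Put $\varphi(e_1)=y_1$ and extend successively for $l=2,3,4$ by
\[
\varphi((1-\lambda)p+\lambda e_l)=\gamma(\varphi(p),y_l,\lambda),\qquad p\in[e_1,\dots,e_{l-1}].
\]
By Lemma~\ref{lem:comb} this map has image in $B_r(x)$ and satisfies the hypotheses of Lemma~\ref{lem:tetra}. The set $\varphi(\Delta_i)$ is built from the points $y_j$ with $j\neq i$. It is therefore fixed pointwise by $s_i$ and by $T\setminus\{s_1,\dots,s_4\}$. A common point of the four sets is fixed by $T$.
\end{proof}

\subsection{Absorbing sets}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Put $k=49$. Suppose that for every $n$ some $n$-absorbing set $S_n$ acts on a weakly systolic complex $X_n$ with displacement $D_n>n$, attained at $x_n$. Form the ultralimit $Y$, and let $S_\omega$ be the set of limit isometries given by sequences $s_n\in S_n$.

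Consider three such sequences, and let $T_n\subseteq S_n$ consist of their $n$-th terms, the inverses of these and $1$. Then $\diam(T_n^nx_n)\leq2kD_n$. Proposition~\ref{prop:shrink}(2) with $m=\lfloor\log_{16}n\rfloor$ gives vertices $y_n$ with
\[
\diam(T_ny_n)=o(D_n)\quad\text{and}\quad d(x_n,y_n)\leq8kD_n+o(D_n).
\]
So any three elements of $S_\omega$ fix a common point of $B_{8k}(x)$. By Lemma~\ref{lem:helly} the same holds for any finite subset. Hence every product of elements of $S_\omega$, whatever its length, moves $x$ by at most $16k$.

Now fix $m$ with $17k(3/4)^m\leq1/2$. The diameter of $S_n^{16^m}x_n$ equals $d(x_n,g_nx_n)$ for a product $g_n$ of $2\cdot16^m$ elements of $S_n$. By the previous paragraph it is at most $17kD_n$ for $\omega$-almost every $n$. For these $n$, Proposition~\ref{prop:shrink}(2) shows that $D_n\leq D_n/2+12$. This contradicts $D_n>n$.
\end{proof}

\section{Construction of the groups}\label{sec:groups}

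We describe three operations on the class $\HH$. The first forces crossings, the second creates absorbing sets, and the third makes given subgroups surject.

\subsection{Forcing crossings}

\begin{prop}[Crossing groups]\label{prop:crossing}
Let $H\in\HH$ and let $W\subseteq H$ be finite and nonempty. There are a group $G\in\HH$, a finite set $C\subseteq G$, a free subgroup $P\leq G$ of rank two and finitely many embeddings $\phi_\alpha\colon H\to G$ with the following property. Suppose $G$ acts isometrically on a metric space, and $d(o,co)\leq n$ for some point $o$ and all $c\in C$. Then $P$ has bounded orbits, or there is an $(n,\phi_\alpha(W))$-crossing for some $\alpha$.
\end{prop}

Let $P$ be free on $t_1,t_2$ and put $U=\{1,t_1^{\pm1},t_2^{\pm1}\}$. Let $\Theta$ be the following directed graph on $\{1,2,3,4\}$. It has two \emph{diagonals} $(1,2)$ and $(3,4)$. It also has a \emph{side} $(i,j,w)$ from $i$ to $j$ for all $i\in\{1,2\}$, $j\in\{3,4\}$ and $w\in W$. A \emph{block} $\alpha$ over a set $C$ consists of an injective map $c_\alpha$ from the edges of $\Theta$ to $C$ and of elements $u_{\alpha,1},\dots,u_{\alpha,4}\in U$. The \emph{incidence graph} of a family of blocks joins each block $\alpha$ to the values of $c_\alpha$.

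The next lemma is a colored version of the ordering property of Ne\v set\v ril and R\"odl \cite{NR}, and we use their argument.

\begin{lemma}[Unavoidable blocks]\label{lem:blocks}
There is a finite family of blocks over a finite set $C$ whose incidence graph has girth at least $14$ and which has the following property. For all maps $T\colon C\to\mathbb N$ and $\kappa\colon C\to U\times U$, some block $\alpha$ satisfies
\[
\kappa(c_\alpha(i,j))=(u_{\alpha,i},u_{\alpha,j})\quad\text{and}\quad T(c_\alpha(i,j))\leq T(c_\alpha(f))
\]
for both diagonals $(i,j)$ and all sides $f$.
\end{lemma}
\begin{proof}
Let $q$ be the number of edges of $\Theta$ and let $|C|=M$ be large. Select each $q$-element subset of $C$ independently with probability $M^{8/7-q}$. The expected number of selected sets has order $M^{8/7}$. For $2\leq l\leq6$ the expected number of cycles of length $2l$ in the incidence graph is $O(M^{l/7})$. Deleting one set from each such cycle, we obtain a family of at least $\eta M^{8/7}$ sets with girth at least $14$, where $\eta>0$ depends only on $q$.

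Turn each set into a block by choosing the bijection $c_\alpha$ and the elements $u_{\alpha,i}$ uniformly and independently. Every $T$ is nondecreasing for some linear order of $C$, so it suffices to consider the $M!\,25^M$ pairs of a linear order and a map $\kappa$. For a fixed pair, each block is as required with probability at least $1/(5^4q!)$. The probability that some pair has no suitable block is thus at most
\[
M!\,25^M\big(1-1/(5^4q!)\big)^{\eta M^{8/7}},
\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crossing}]
Take the blocks of Lemma~\ref{lem:blocks}. Let $A\in\HH$ be the free product of $P$ and one copy $\phi_\alpha(H)$ of $H$ for each block. We obtain $G$ from $A$ by adding the letters $c\in C$ and $g_{\alpha,1},\dots,g_{\alpha,4}$, subject to the following relations for every block $\alpha$:
\begin{align}
g_{\alpha,i}^{-1}\,\phi_\alpha(w)\,g_{\alpha,j}&=c_\alpha(i,j,w) &&\text{for each side }(i,j,w),\label{eq:side}\\
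g_{\alpha,i}^{-1}\,g_{\alpha,j}&=u_{\alpha,i}^{-1}\,c_\alpha(i,j)\,u_{\alpha,j} &&\text{for each diagonal }(i,j).\label{eq:diag}
\end{align}

\emph{Claim 1: The group $G$ lies in $\HH$ and $A$ embeds in it.}

Each ordinary face of a diagram is a triangle. It has an \emph{apex} corner, where two $g$-edges start, and two \emph{base} corners, where a $g$-edge ends and meets the $c$-edge. Give apex corners the angle $2\pi/3$ and base corners the angle $\pi/7$. Then $\sum(\pi-\theta)=2\pi+\pi/21$ in each ordinary face. The three letters of a relator are distinct. So in a reduced diagram two ordinary faces sharing an edge come from different relations.

Consider an inner vertex of a reduced diagram. If one of its corners is an apex, then all of them are, and they belong to the same block. They describe a closed walk in $\Theta$ without backtracking. This walk cannot have length $1$, as $\Theta$ has no loops. It cannot have length $2$, as parallel sides carry different elements of $W$ while the corner labels have product $1$. So the angle sum is at least $2\pi$.

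Otherwise $g$-edges and $c$-edges alternate around the vertex. Recording the block of each $g$-edge and the label of each $c$-edge gives a closed walk in the incidence graph. An incident pair $(\alpha,c)$ determines the relation, so this walk does not backtrack. It has length at least $14$, and again the angle sum is at least $2\pi$. Lemma~\ref{lem:test} proves the claim.

\emph{Claim 2: If $P$ has unbounded orbits, there is a crossing.}

For $c\in C$ let $T(c)$ be the least $l$ such that $d(po,cp'o)>n$ for some $p,p'\in U^l$. It exists because $Po$ is unbounded, and it is positive because $d(o,co)\leq n$. Splitting off first letters, we find $\kappa(c)=(u,u')\in U\times U$ and $p,p'\in U^{T(c)-1}$ with $d(upo,cu'p'o)>n$.

Let $\alpha$ be the block which Lemma~\ref{lem:blocks} provides for $T$ and $\kappa$. For each diagonal $(i,j)$ let $p_i,p_j$ be the elements $p,p'$ just chosen for $c=c_\alpha(i,j)$. Put $x_i=g_{\alpha,i}p_io$ for $i=1,\dots,4$. By \eqref{eq:diag}, both diagonals satisfy
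\[
d(x_i,x_j)=d\big(u_{\alpha,i}p_io,\;c_\alpha(i,j)\,u_{\alpha,j}p_jo\big)>n.
\]
Let $(i,j,w)$ be a side and $c=c_\alpha(i,j,w)$. By the choice of $\alpha$, all of $p_1,\dots,p_4$ lie in $U^{T(c)-1}$. So \eqref{eq:side} and the minimality of $T(c)$ give
\[
d(x_i,\phi_\alpha(w)x_j)=d(p_io,cp_jo)\leq n.\qedhere
\]
\end{proof}

\subsection{Creating absorbing sets}

\begin{prop}[Absorbing overgroups]\label{prop:absorb}
Let $B$ be a symmetric subset of $A\in\HH$ and let $N\geq1$. Then $A$ embeds in a group $G\in\HH$ which has an $N$-absorbing set containing $B$.
\end{prop}
\begin{proof}
Let $\mathbf x$ be a set of $M$ letters and put $S=B\cup\mathbf x^{\pm1}$. Let $\mathcal W\subseteq A*F(\mathbf x)$ be the union of the sets $\{1,s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}\}^N$ with $s_i\in S$. It has $O(M^3)$ elements as $M\to\infty$, and the normal form of each involves at most three letters of $\mathbf x$.

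We assign to each $w\in\mathcal W$ a \emph{tail} $y_1\cdots y_{49}$ of distinct letters not occurring in $w$, in such a way that two tails share at most three letters. For large $M$ this can be done one element at a time. Indeed, each earlier tail excludes $O(M^{45})$ of the $49$-element subsets of $\mathbf x$, and the letters of $w$ exclude $O(M^{48})$. In total $O(M^{48})$ of the $\binom M{49}$ subsets are excluded. Let $G$ be given by the relators $w^{-1}y_1\cdots y_{49}$. The image of $S$ in $G$ is $N$-absorbing.

In a reduced diagram, give angle $\pi$ to the corners at inner vertices of valence two and angle $2\pi/3$ to all other corners of ordinary faces. Since relators are cyclically reduced, no inner vertex has valence one. So each inner vertex has angle sum at least $2\pi$.

Cut the tail of an ordinary face into seven runs of seven edges. Suppose that all six corners inside one run have angle $\pi$. Then a single ordinary face lies across the run. Its relator contains these seven letters, and at least four of them belong to its tail. So both faces carry the same relator. A tail letter occurs only once in its relator, so the two faces are distinct and are mirror images, which is excluded. Each run therefore contains a corner of angle $2\pi/3$, and $\sum(\pi-\theta)\geq7\pi/3$. Now apply Lemma~\ref{lem:test}.
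\end{proof}

\subsection{Quotients of dimension two}

Without control of the dimension, the next proposition is due to Olshanskii \cite{Ols}. Obtaining such control from the Cohen--Lyndon property is the method of Fournier-Facio and Sun \cite{FS}. We include a proof of the version that we need.

\begin{prop}[Surjecting subgroups]\label{prop:quotient}
Let $P_1,\dots,P_m$ be nonabelian subgroups of $\Gamma\in\HH$, where $m\geq1$. Then $\Gamma$ has a nonabelian quotient in $\HH$ onto which every $P_i$ surjects.
\end{prop}

We use the following known results.
\begin{itemize}
\item[(a)] Every nonelementary subgroup of a torsion-free hyperbolic group $\Gamma$ contains a free group of rank two which is malnormal and quasiconvex in $\Gamma$ \cite{Kap}.
\item[(b)] If $F$ is a nonabelian free group, then any finite set of nontrivial elements of $F*F(z_1,z_2)$ avoids the kernel of some retraction onto $F$ \cite{Bau}.
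\item[(c)] Let $K$ be a malnormal quasiconvex subgroup of a hyperbolic group $\Gamma'$, and let $\Omega\subseteq\Gamma'$ be finite. There is a finite subset of $K\setminus\{1\}$ such that the following holds for every normal subgroup $R$ of $K$ avoiding it, with normal closure $\bar R$ in $\Gamma'$. Both $K/R$ and $\Omega$ inject into $\Gamma'/\bar R$, which is hyperbolic relative to $K/R$ \cite{Bow,Osi07}. Moreover $\bar R$ is the free product of the groups $tRt^{-1}$, where $t$ runs through a suitable left transversal of $K\bar R$ \cite{Sun}.
\end{itemize}

\begin{proof}
It suffices to treat one nonabelian subgroup $P$, one element $x\in\Gamma\setminus P$ and one finite set $\Omega\subseteq\Gamma$, and to find a quotient in $\HH$ into which $\Omega$ injects and in which $x$ lies in the image of $P$. Indeed, we can then go through all $P_i$ and all generators of $\Gamma$, keeping a nontrivial commutator of each $P_i$ nontrivial at every step.

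Choose $F\leq P$ as in (a). Applying (a) again to a proper subgroup of $F$ if necessary, we may assume that there is $p\in P\setminus F$. In $\Gamma'=\Gamma*\langle z\rangle$ put $z_1=z$, $z_2=xzp^{-1}$ and $K=\langle F,z_1,z_2\rangle$. Since $x,p\notin F$, no letters $z$ cancel when a reduced word of $F*F(z_1,z_2)$ is written out in $\Gamma'$. Hence $K=F*F(z_1,z_2)$. As $F$ is undistorted in $\Gamma$, this also shows that $K$ is undistorted, hence quasiconvex.

We check that $K$ is malnormal. Let $L_\Gamma$ be a finite aspherical $2$-complex for $\Gamma$ with one vertex, and put $L=L_\Gamma\vee S^1$. The cover of $L$ corresponding to $K$ has a core consisting of the cover of $L_\Gamma$ with vertex set $F\backslash\Gamma$ and two $z$-edges, one from $F$ to $F$ and one from $Fx$ to $Fp$. Nontrivial intersections $K\cap gKg^{-1}$ with $g\notin K$ are carried by the off-diagonal part of the fiber product of this core with itself. That part consists of two $z$-edges and of covers of $L_\Gamma$ indexed by the double cosets $FgF\neq F$. These covers are simply connected because $F$ is malnormal. The edges join $FxF$ to $FpF$ and $Fx^{-1}F$ to $Fp^{-1}F$, so they start outside $P$ and end inside $P$. Moreover $FxF\neq Fx^{-1}F$. Otherwise $(xf)^2\in F$ for some $f\in F$, and malnormality and the absence of torsion would give $x\in F$. So the two edges form no cycle, and $K$ is malnormal.

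By (b) there are $w_1,w_2\in F$ such that (c) applies to the normal closure $R$ of the elements $r_i=z_iw_i^{-1}$ in $K$. The group $\bar\Gamma=\Gamma'/\bar R$ is hyperbolic relative to $K/R\cong F$, so it is hyperbolic. In it we have $z=w_1$ and $x=w_2pw_1^{-1}$. Thus it is a quotient of $\Gamma$ in which $x$ lies in the image of $P$.

It remains to see that attaching two cells to $L$ along $r_1,r_2$ gives an aspherical complex. Let $E$ be its universal cover and $E_0\subseteq E$ the preimage of $L$, which is a $K(\bar R,1)$. Since $K=F*F(r_1,r_2)$, the group $R$ is free on the $F$-conjugates of $r_1,r_2$. By (c), $\bar R$ is free and $H_1(\bar R)$ is the free $\mathbb Z\bar\Gamma$-module on $r_1,r_2$. So $H_2(E_0)=0$ and the boundary map $H_2(E,E_0)\to H_1(E_0)$ is injective. Hence $H_2(E)=0$, and the simply connected $2$-complex $E$ is contractible.
\end{proof}

\section{Proof of the fixed point theorem}\label{sec:proof}

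We can now combine the geometry of Sections~\ref{sec:balls} and~\ref{sec:universal} with the three constructions.

\begin{restated}
Every nonelementary group in $\HH$ has a nonelementary quotient $G\in\HH$ such that every simplicial action of $G$ on a weakly systolic complex $X$ has bounded orbits. If $X$ is locally finite, then it contains a $G$-invariant simplex.
\end{restated}
\begin{proof}
Let $N$ be the constant of Proposition~\ref{prop:universal}. We define three groups in $\HH$.

Proposition~\ref{prop:crossing} with $H=W=\{1\}$ gives a group $G_0$ with a free subgroup $P_0$ and a finite set $C_0$. Put $S_0=C_0^{\pm1}\cup\{1\}$. The same proposition with $H=G_0$ and $W=S_0^4$ gives a group $G_1$ with a free subgroup $P_1$, a finite set $C_1$ and embeddings $\phi_\alpha\colon G_0\to G_1$. Put $S_1=C_1^{\pm1}\cup\{1\}$. By Proposition~\ref{prop:absorb}, $G_1$ embeds in a group $G_2$ with an $N$-absorbing set containing $S_1^{(N+1)!}$.

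\emph{Claim: In every action of $G_2$ on a weakly systolic complex $X$, the group $P_1$ or one of the groups $\phi_\alpha(P_0)$ has bounded orbits.}

Suppose not. By Proposition~\ref{prop:universal} the set $S_1^{(N+1)!}$ has displacement at most $N$. By Proposition~\ref{prop:shrink}(1) the set $S_1$ has displacement at most $3$. Apply the defining property of $G_1$ to the vertex set of $X$. As $P_1$ has unbounded orbits, we obtain a $(3,\phi_\alpha(S_0)^4)$-crossing for some $\alpha$. By Proposition~\ref{prop:three} the set $\phi_\alpha(S_0)$ has displacement at most $1$. As $\phi_\alpha(P_0)$ has unbounded orbits, the defining property of $G_0$ gives a $(1,\{1\})$-crossing. This is an induced $4$-cycle in $X$, and the claim follows.

Now let $\Gamma\in\HH$ be nonelementary. By Proposition~\ref{prop:quotient}, the group $\Gamma*G_2$ has a nonelementary quotient $G\in\HH$ onto which $\Gamma$, $P_1$ and all the $\phi_\alpha(P_0)$ surject. An action of $G$ on $X$ pulls back to $G_2$, and the claim shows that $G$ has bounded orbits.

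If $X$ is locally finite, the orbit $F$ of a vertex is finite. Then $Z(F)$ is a finite convex $G$-invariant set. It spans a finite weakly systolic complex, on which $G$ acts through a finite group. A finite group acting on a locally finite weakly systolic complex stabilizes a simplex \cite[Theorem~C]{CO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Building on \cite{OAI1}, Sandhu and Thom \cite{ST} constructed a finite locally CAT($-1$) triangle complex whose fundamental group $Q$ is not sofic. Thus $Q$ lies in $\HH$ and is not residually finite. The intersection $P$ of its finite index subgroups is a nontrivial normal subgroup of a nonelementary torsion-free hyperbolic group, so $P$ is nonabelian. By Proposition~\ref{prop:quotient}, $P$ surjects onto a nonelementary quotient $\Gamma\in\HH$ of $Q$. Since $P$ dies in every finite quotient of $Q$, the group $\Gamma$ has no proper subgroup of finite index.

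The same holds for the quotient $G$ of $\Gamma$ given by Theorem~\ref{thm:fixed}. This group is infinite and has bounded orbits on every weakly systolic complex, so it acts geometrically on none.
\end{proof}

\end{document}
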